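\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Vo}{\mathcal{V}_0}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sub}{\subseteq}

\title{Pretabular Lattice Varieties of Finite Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A variety of lattices has finite height if it has only finitely many subvarieties. Nation showed in 1996 that such a variety need not be generated by a finite lattice. It remained open whether it must be finitely based, whether it must be generated by a lattice of finite width, and whether the covers of a finitely generated variety can be found by an algorithm. We answer all three questions negatively. Let $\Vo$ be the variety generated by the lattices with at most $130$ elements. We prove that the lattice of varieties of bounded distributive lattices with two automorphisms and a constant is isomorphic to an interval of lattice varieties with least element $\Vo$. From this we obtain $2^{\aleph_0}$ covers of $\Vo$, none of which is finitely based or generated by a lattice of finite width. We also show that it is undecidable whether a finite set of lattice identities defines $\Vo$, a finitely generated variety, or a variety of finite height.
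\end{abstract}

\section{Introduction}

A variety of lattices has \emph{finite height} if it has finitely many subvarieties. Borrowing the terminology of modal logic, we call a variety \emph{tabular} if it is generated by one finite lattice, and \emph{pretabular} if it is minimal among the non-tabular varieties. J\'onsson \cite{Jon67} proved that tabular varieties have finite height, and McKenzie \cite{McK70} proved that they are finitely based. The lowest levels of the lattice $\Lambda$ of all lattice varieties consist of tabular varieties. For instance, the variety generated by $M_3$ has three covers \cite{Jon68}, the one generated by $N_5$ has sixteen \cite{McK72,JR79}, and all these covers are tabular. Such results suggested the \emph{finite height conjecture}: a tabular variety has finitely many covers, and they are tabular again (see \cite{JR92}).

Nation \cite{Nat96} refuted both parts of the conjecture. He constructed a non-tabular variety of finite height, and a tabular variety with a countably infinite family of covers. His examples leave open how much of the good behaviour of tabular varieties survives at finite height. In particular, the following questions remained (see \cite{Nat96} and the survey \cite{JR16}).
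\begin{enumerate}[(Q1)]
\item Is every lattice variety of finite height finitely based?
\item Is every lattice variety of finite height generated by a lattice of finite width?
\item Is there an algorithm which finds the covers of a tabular variety?
\end{enumerate}
To our knowledge, it was not even known whether there are only countably many varieties of finite height.

The aim of this paper is to answer these questions by a method from tense logic. Chen \cite{Chen} constructed $2^{\aleph_0}$ pretabular extensions of $\mathsf{S4}_t$ by writing uniformly recurrent binary sequences into infinite zigzag frames of depth $2$. Uniform recurrence forces every non-tabular extension of the logic of such a frame to reproduce the whole sequence, while generalized Jankov formulas read finite pieces of it and so distinguish the logics. Infinite words were used earlier to produce minimal varieties, for example by Galatos \cite{Gal05} for residuated lattices.

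The obstacle to using this method for lattices is that there are no unary operations or constants to carry the sequence. They can be simulated by polynomials. But a sublattice may omit the coefficients, and it may then generate a large variety in which the sequence is lost. We overcome this by laying the zigzag over the incidence graph of a projective plane of prime order. The two adjoint tense operators become join and meet with elements of the plane. Since any quadrangle generates the plane, a sublattice either contains all the coefficients or sees only pieces of the zigzag of bounded size. The lattices we use are twisted versions of Day's doubling of a convex set \cite{Day92}. The idea of inflating a finite lattice with a twist is due to Nation \cite{Nat96}, who inflates by chains.

Let $\Vo$ be the tabular variety generated by all lattices with at most $130$ elements. Our main result is the following.
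\begin{center}
$\Vo$ has $2^{\aleph_0}$ covers which are neither finitely based\\ nor generated by lattices of finite width.
\end{center}
These covers have finite height, so (Q1) and (Q2) have negative answers. So does (Q3), since the covers of $\Vo$ cannot be listed. We also prove an algorithmic counterpart of the last statement: coincidence with $\Vo$, tabularity and finite height are undecidable for finitely based lattice varieties. For normal modal logics, undecidability of the first two kinds is due to Chagrov \cite{Cha02}; see \cite{CT26} for related results on tense logics.

The sections are arranged as follows. Section 2 collects the known results we use. Section 3 introduces inflations of a projective plane and describes their sublattices and quotients. Section 4 constructs a Jankov identity for them and proves a transfer theorem. Section 5 gives the continuum of pretabular varieties and answers (Q1)--(Q3). Section 6 proves the undecidability results, and Section 7 lists some remaining problems.

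\section{Preliminaries}

We follow \cite{BS81,JR92} for universal algebra and lattice varieties. The signature of lattices is $\{\wedge,\vee\}$, without constants. We write $\V(\KK)$ for the variety generated by a class $\KK$. A \emph{tolerance} of a lattice $K$ is a reflexive and symmetric sublattice of $K^2$. Tolerances are preserved by unary polynomials, and the image of a congruence under a surjective homomorphism is a tolerance.

\begin{fact}[see \cite{Jon67}]\label{fact:jonsson}
The congruence lattice of any lattice is distributive, and so is $\Lambda$. If $\KK$ is a class of lattices, then every subdirectly irreducible member of $\V(\KK)$ is a homomorphic image of a sublattice of an ultraproduct of members of $\KK$. In particular, a tabular variety has finitely many subvarieties, and they are all tabular.
\end{fact}

\begin{fact}[\cite{McK70}]\label{fact:mckenzie}
Every tabular variety of lattices is finitely based.
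\end{fact}

\begin{definition}
A lattice is \emph{small} if it has at most $130$ elements. Let $\Vo$ be the variety generated by the small lattices.
\end{definition}

There are finitely many small lattices up to isomorphism, so $\Vo$ is tabular and locally finite. It contains all distributive lattices.

Let $\Pi$ be the lattice of subspaces of $\mathbb{F}_7^3$. It has $116$ elements: the bounds $\bot$ and $\top$, $57$ points and $57$ lines. Each line contains $8$ points, and each point lies on $8$ lines. A \emph{quadrangle} consists of four points no three of which are collinear. In the plane over a field, a quadrangle generates a subplane coordinatized by the prime field (see \cite{HP73}). Hence we have:

\begin{fact}\label{fact:quadrangle}
Every quadrangle generates $\Pi$ as a lattice.
\end{fact}

\begin{lemma}\label{lem:plane}
Let $x,y\in\Pi$ with $y\nleq x$, and let $c$ be a point. Then some unary polynomial of $\Pi$ maps $x$ to $\bot$ and $y$ to $c$. Consequently, every tolerance of $\Pi$ other than equality contains $(\bot,\top)$, and $\Pi$ is simple.
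\end{lemma}
\begin{proof}
Take a point $b\leq y$ with $b\nleq x$. If $b=c$, use $z\wedge b$. Otherwise, take a third point $e$ on the line $b\vee c$ and use $((z\wedge b)\vee e)\wedge c$. The rest follows because $\top$ is a join of three points.
\end{proof}

\section{Inflations of a projective plane}

In this section we replace sixteen elements of $\Pi$ by distributive lattices. We begin by choosing these elements.

\begin{definition}
Let $\Gamma$ be the graph consisting of the path $0,1,\dots,6$ and the two further edges $\{0,3\}$ and $\{0,5\}$. For $i\leq 6$, let $p_i$ be the point spanned by $(1,i,i^2)$. Put
\[
P=\{p_0,\dots,p_6\},\qquad E=\{p_i\vee p_j:\{i,j\}\text{ is an edge of }\Gamma\}.
\]
Fix a line $\ell$ through $p_0$ which contains no other point of $P$, and let $C=P\cup E\cup\{\ell\}$. The elements of $\Pi\setminus C$ are called \emph{plain}. A \emph{flag} is a pair $u<v$ of elements of $C$. We regard $C$ as a graph whose edges are the flags.
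\end{definition}

The line $\ell$ exists since $p_0$ lies on $8$ lines. No three points of $P$ are collinear, by the Vandermonde determinant. So $|E|=8$, and each line in $E$ contains exactly two points of $P$. Each line in $C$ contains at least two plain points, and each point in $C$ lies on at least two plain lines. We also fix the quadrangle $\bar q=(q_1,q_2,q_3,q_4)$ of plain points spanned by $(0,1,0)$, $(0,0,1)$, $(1,1,0)$ and $(1,0,1)$.

\begin{lemma}\label{lem:config}
\begin{enumerate}[(1)]
\item If $S$ is a proper sublattice of $\Pi$, then the graph $C\cap S$ is a forest and $|S|+|C\cap S|\leq 130$.
\item If $\gamma$ is an automorphism of $\Pi$ other than the identity, then $\gamma(x)$ is plain for some $x\in P\cup E$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), $S$ contains at most three points of $P$ by Fact~\ref{fact:quadrangle}. A cycle in $C$ comes from a cycle in $\Gamma$. As $\Gamma$ is bipartite, it passes through at least four points of $P$. So $C\cap S$ is a forest. Moreover, $|S|\leq 112$ and $|C\cap S|\leq 12$.

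For (2), suppose $\gamma[P\cup E]\sub C$. Then $\gamma[P]=P$. Since $\ell$ contains only one point of $P$, also $\gamma[E]=E$. Thus $\gamma$ induces an automorphism of $\Gamma$. It fixes $6$, the only vertex of degree $1$, and hence $5$. The other neighbours $0$ and $4$ of $5$ have different degrees, so they are fixed. Then $3$, $2$ and $1$ are fixed in turn. By Fact~\ref{fact:quadrangle}, $\gamma$ is the identity.
\end{proof}

\begin{definition}
Let $\DD$ be the finitely based variety of all algebras
\[
D=(D,\wedge,\vee,0,1,a,\sigma,\sigma^{-1},\tau,\tau^{-1})
\]
such that $(D,\wedge,\vee,0,1)$ is a bounded distributive lattice, $\sigma$ and $\tau$ are automorphisms of this lattice with inverses $\sigma^{-1}$ and $\tau^{-1}$, and $a$ is a constant. The automorphisms need not fix $a$.
\end{definition}

\begin{definition}
Let $D\in\DD$. For $x\in\Pi$, let $D_x$ be the lattice $D$ if $x\in P\cup E$, the interval $[a,1]$ of $D$ if $x=\ell$, and a one-element lattice if $x$ is plain. For $x\leq y$ in $C$, put
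\[
\varphi_{xy}=\begin{cases}
\sigma&\text{if }(x,y)=(p_3,\,p_0\vee p_3),\\
\tau&\text{if }(x,y)=(p_5,\,p_0\vee p_5),\\
\mathrm{id}&\text{otherwise.}
\end{cases}
\]
The flags in the first two cases are called \emph{twisted}. The \emph{inflation} of $\Pi$ by $D$ is the set $L(D)=\{(x,s):x\in\Pi,\ s\in D_x\}$, where
\begin{center}
$(x,s)\leq(y,t)$ if and only if $x\leq y$ and, in case $x,y\in C$, also $\varphi_{xy}(s)\leq t$.
\end{center}
Let $\pi:L(D)\to\Pi$ be the first projection. We call $\pi^{-1}(x)$ the \emph{fibre} over $x$, and identify a plain element with the only member of its fibre.
\end{definition}

If $x\leq y\leq z$ and $x,z\in C$, then $y\in\{x,z\}$. It follows that $\leq$ is a partial order. Let $0_x$ and $1_x$ be the bounds of $D_x$. For $x\leq y$ in $\Pi$, define $f_{xy}:D_x\to D_y$ and $g_{xy}:D_y\to D_x$ by
\[
f_{xy}(s)=\varphi_{xy}(s)\vee 0_y,\qquad g_{xy}(t)=\varphi_{xy}^{-1}(t)\qquad\text{if }x,y\in C,
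\]
and by $f_{xy}(s)=0_y$ and $g_{xy}(t)=1_x$ otherwise. Like the two modalities of tense logic, these maps are adjoint:
\begin{equation}\label{eq:adj}
f_{xy}(s)\leq t\iff(x,s)\leq(y,t)\iff s\leq g_{xy}(t).
\end{equation}

\begin{lemma}\label{lem:lattice}
Let $D\in\DD$.
\begin{enumerate}[(1)]
\item $L(D)$ is a lattice and $\pi$ is a homomorphism. With $z=x\vee y$ and $m=x\wedge y$,
\[
(x,s)\vee(y,t)=(z,f_{xz}(s)\vee f_{yz}(t)),\qquad(x,s)\wedge(y,t)=(m,g_{mx}(s)\wedge g_{my}(t)).
\]
\item Applying a homomorphism $h:D\to D'$ in every fibre over $C$ gives a homomorphism $L(h):L(D)\to L(D')$. It is injective or surjective whenever $h$ is.
\item For a non-empty family $(D_i)_{i\in I}$ in $\DD$, the lattice $L(\prod_iD_i)$ embeds into $\prod_iL(D_i)$. For every ultrafilter $U$ over $I$, we have $\prod_UL(D_i)\cong L(\prod_UD_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), by \eqref{eq:adj} the proposed join is the least upper bound within the fibre over $z$. Let $(w,r)$ be an upper bound with $w>z$. It lies above the whole fibre over $z$, unless $z,w\in C$. In that case $z$ is a point, so $x,y\in\{\bot,z\}$, and the required inequality holds because $\varphi_{zw}$ preserves joins. For meets, the only case to consider is a lower bound $(w,r)$ with $w<m$ and $w,m\in C$. Then $m$ is a line and $x,y\in\{m,\top\}$, so $\varphi_{wm}(r)$ is below $g_{mx}(s)$ and $g_{my}(t)$.

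For (2), all maps $f_{xy}$ and $g_{xy}$ with values in a fibre over $C$ are given by terms of $\DD$. For surjectivity over $\ell$, note that $h(s)=t\geq a$ implies $h(s\vee a)=t$.

For (3), the homomorphisms induced by the projections separate the elements of $L(\prod_iD_i)$. Since $\Pi$ is finite, every element of $\prod_UL(D_i)$ has a representative whose first coordinate is constant. This gives the isomorphism.
\end{proof}

Note that $L(D)\cong\Pi$ if $D$ is trivial. In general, $D$ can be recovered from $L(D)$ with the help of the plain elements. Let $u<v$ be a flag, $c$ a plain point on $v$, and $d$ a plain line through $u$. Then
\begin{equation}\label{eq:step}
(u,s)\vee c=(v,f_{uv}(s)),\qquad(v,t)\wedge d=(u,g_{uv}(t)).
\end{equation}
Composing such steps, we associate with each walk from $x$ to $y$ in the graph $C$ a polynomial with plain coefficients which maps the fibre over $x$ into the fibre over $y$. Call a walk \emph{straight} if it stays in $P\cup E$ and uses no twisted flag. Any two elements of $P\cup E$ are joined by a straight walk, and its polynomial does not change the second coordinate.

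\begin{lemma}\label{lem:poly}
Identify $D$ with the fibre over $p_0$. Then $0$, $1$, $a$, $\sigma^{\pm1}$ and $\tau^{\pm1}$ are given by lattice polynomials with plain coefficients, which do not depend on $D$.
\end{lemma}
\begin{proof}
The element $(p_0,1)$ is the meet of two plain lines. If $v\in C$ is a line through $p_0$, then $(v,0_v)$ is the join of two plain points, and \eqref{eq:step} takes it to $(p_0,0_v)$. The choices $v=p_0\vee p_1$ and $v=\ell$ give $0$ and $a$. The walk along the cycle $0,1,2,3,0$ of $\Gamma$ gives $\sigma$, and the walk along $0,1,\dots,5,0$ gives $\tau$. The reversed walks give the inverses.
\end{proof}

\begin{lemma}\label{lem:sub}
Let $M$ be a sublattice of $L(D)$.
\begin{enumerate}[(1)]
\item If $\pi[M]=\Pi$, then $M=L(D')$ for some subalgebra $D'$ of $D$.
\item If $\pi[M]\neq\Pi$, then $M\in\Vo$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), $M$ contains all plain elements. Let $M_x=\{s:(x,s)\in M\}$ and $D'=M_{p_0}$. By Lemma~\ref{lem:poly}, $D'$ is a subalgebra of $D$. Straight walks show that $M_x=D'$ for all $x\in P\cup E$. Both maps \eqref{eq:step} for the flag $p_0<\ell$ leave a second coordinate in $[a,1]$ unchanged, so $M_\ell=D'\cap[a,1]$.

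For (2), let $S=\pi[M]$, and write $L_S(D)$ for $\pi^{-1}[S]$. It suffices to show that $L_S(D)\in\Vo$, and we may assume that $D$ is non-trivial. By Lemma~\ref{lem:config}(1), $C\cap S$ is a forest. Starting from a root in each component, we can therefore choose lattice automorphisms $\psi_x$ of $D$, for $x\in C\cap S$, such that
\begin{center}
$\psi_u=\psi_v\circ\varphi_{uv}$ for all flags $u<v$ in $S$, and $\psi_\ell=\mathrm{id}$ if $\ell\in S$.
\end{center}
Let $D^\circ$ be obtained from $D$ by replacing $\sigma$ and $\tau$ with the identity. We have $\varphi_{uv}(s)\leq t$ if and only if $\psi_u(s)\leq\psi_v(t)$. So applying $\psi_x$ in the fibre over $x$ gives an order isomorphism $L_S(D)\cong L_S(D^\circ)$.

Every prime filter of $D^\circ$ defines a homomorphism onto a two-element member $B$ of $\DD$, and these homomorphisms separate the elements of $D^\circ$. By Lemma~\ref{lem:lattice}(2), $L_S(D^\circ)$ embeds into a product of lattices $L_S(B)$. Each of them has at most $|S|+|C\cap S|\leq130$ elements.
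\end{proof}

\begin{lemma}\label{lem:con}
Every non-trivial homomorphic image of $L(D)$ is isomorphic to $L(D/\theta)$ for some congruence $\theta$ of $D$.
\end{lemma}
\begin{proof}
Let $\Theta$ be a congruence of $L(D)$. Suppose first that it identifies two elements of different fibres. Lifting the coefficients of the polynomials in Lemma~\ref{lem:plane} to $L(D)$, we get $(\bot,c)\in\Theta$ for every plain point $c$. Since $q_1\vee q_2\vee q_3=\top$, the quotient is trivial.

Otherwise, $\Theta$ is determined by the congruences $\theta_x$ which it induces on the lattices $D_x$. By Lemma~\ref{lem:poly}, $\theta=\theta_{p_0}$ is a congruence of the algebra $D$. Straight walks give $\theta_x=\theta$ for $x\in P\cup E$. By \eqref{eq:step}, $\theta_\ell$ is the restriction of $\theta$ to $[a,1]$. Thus $\Theta$ is the kernel of the surjection $L(D)\to L(D/\theta)$.
\end{proof}

\begin{definition}
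For a subvariety $\KK$ of $\DD$, let $\KK^\sharp$ be the variety generated by the small lattices together with all $L(D)$ for $D\in\KK$.
\end{definition}

\begin{theorem}\label{thm:si}
Every subdirectly irreducible member of $\KK^\sharp$ either belongs to $\Vo$ or is isomorphic to $L(D)$ for some non-trivial $D\in\KK$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:lattice}(3), the generating class of $\KK^\sharp$ is closed under ultraproducts, up to isomorphism. Now apply Fact~\ref{fact:jonsson} and Lemmas~\ref{lem:sub} and \ref{lem:con}, noting that $\Pi\in\Vo$.
\end{proof}

\section{A Jankov identity and the transfer theorem}

We now construct an identity whose failure in $L(D)$ locates the plain elements. It plays the role of the Jankov formulas in \cite{Chen} and of McKenzie's splitting identities \cite{McK72}. With its help, every identity of $D$ can be expressed by an identity of $L(D)$.

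\begin{lemma}\label{lem:jankov}
There are lattice terms $j_0\leq j_1$ in the variables $\bar x=(x_1,\dots,x_4)$ such that:
\begin{enumerate}[(1)]
\item $\Vo$ satisfies $j_0\approx j_1$;
\item in every $L(D)$, we have $j_0(\bar q)=(p_0,0)$ and $j_1(\bar q)=(p_0,1)$;
\item in every $L(D)$, we have $j_0(\bar b)=j_1(\bar b)$ for all $\bar b\neq\bar q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a quadruple $\bar b$ in a lattice, let $\ker\bar b$ be the congruence of the free lattice on $\bar x$ induced by $\bar x\mapsto\bar b$. Let $\Omega=\ker\bar q$, computed in $\Pi$. Call $\bar b$ \emph{regular} if $\ker\bar b\sub\Omega$. This means that $\bar b\mapsto\bar q$ extends to a homomorphism from the sublattice generated by $\bar b$ onto $\Pi$.

Let $\Psi$ be the intersection of the kernels of all irregular quadruples in small lattices. There are finitely many such kernels. Since $\Pi$ is simple, $\Omega$ is a coatom of a distributive congruence lattice, and is therefore meet-prime. Hence $\Psi\nsubseteq\Omega$. By Lemma~\ref{lem:plane}, the image of $\Psi$ in $\Pi$ contains $(\bot,\top)$. So there are terms $e_0,e_1$ with $e_0(\bar q)=\bot$ and $e_1(\bar q)=\top$ which agree on all irregular quadruples in small lattices. For any quadruple $\bar b$, define $\bar b'$ by
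\[
b_i'=(b_i\vee e_0(\bar b))\wedge e_1(\bar b).
\]
This operation commutes with homomorphisms. We have $\bar q'=\bar q$ in $\Pi$, and so also in every $L(D)$, as the $q_i$ are plain. If $\bar b$ is an irregular quadruple in a small lattice, then the four entries of $\bar b'$ are equal.

By Fact~\ref{fact:quadrangle}, each plain element is the value at $\bar q$ of a term, the same for all $D$. So each polynomial with plain coefficients can be written as a term with the parameters $\bar q$. Fix a straight walk from $p_0$ to $p_0$ which visits every element of $P\cup E$. For $i\in\{0,1\}$, let $v_i(\bar x)$ be the term which first computes $(p_0,i)$ as in Lemma~\ref{lem:poly} and then applies the steps of this walk. Thus $v_i(\bar q)=(p_0,i)$ in every $L(D)$.

\medskip\noindent\textbf{Claim 1:} Let $\rho:K\to\Pi$ be a homomorphism with $\rho(\bar b)=\bar q$. If some $x\in P\cup E$ has only one preimage, then $v_0(\bar b)=v_1(\bar b)$.

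\noindent\textbf{Proof of Claim 1:} When the walk reaches $x$, the intermediate values of both computations are mapped to $x$ by $\rho$. So they are equal, and the remaining steps of the two computations are the same.\hfill$\dashv$

\medskip\noindent\textbf{Claim 2:} $\Vo$ satisfies $v_0(\bar x')\approx v_1(\bar x')$.

\noindent\textbf{Proof of Claim 2:} Let $\bar b$ generate a small lattice $K$. If $\bar b$ is irregular, then the entries of $\bar b'$ are equal, and all terms agree on $\bar b'$. Otherwise, there is a surjective homomorphism $\rho:K\to\Pi$ with $\rho(\bar b)=\bar q$, and so $\rho(\bar b')=\bar q$. Since $|K|<116+15$, one of the $15$ elements of $P\cup E$ has only one preimage. Apply Claim 1 to $\bar b'$.\hfill$\dashv$

\medskip
Put $j_0=v_0(\bar x'')$ and $j_1=v_0(\bar x'')\vee v_1(\bar x'')$. Then (1) follows from Claim 2, and (2) from $\bar q''=\bar q$.

For (3), let $\bar b\neq\bar q$ be a quadruple in $L(D)$. Suppose $\pi(\bar b)$ is irregular. As $\Pi$ is small, the entries of $\bar b'$ lie in one fibre. This fibre is a distributive sublattice and so belongs to $\Vo$. By Claim 2, $v_0(\bar b'')=v_1(\bar b'')$.

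Suppose $\pi(\bar b)$ is regular. Since $\Pi$ is finite, $\pi(\bar b)$ generates $\Pi$, and $\gamma\pi(\bar b)=\bar q$ for some automorphism $\gamma$ of $\Pi$. Here $\gamma$ is not the identity, because the $q_i$ are plain and $\bar b\neq\bar q$. By Lemma~\ref{lem:config}(2), $\gamma^{-1}(x)$ is plain for some $x\in P\cup E$. So Claim 1 applies to $\rho=\gamma\pi$ and $\bar b''$.
\end{proof}

\begin{definition}
Let $K$ be any lattice and $\bar b\in K^4$. Put $r(z)=(z\vee j_0(\bar b))\wedge j_1(\bar b)$. We define an algebra $K[\bar b]$ in the signature of $\DD$. Its bounded lattice reduct is the interval $[j_0(\bar b),j_1(\bar b)]$. To obtain $a$, $\sigma^{\pm1}$ and $\tau^{\pm1}$, write the polynomials of Lemma~\ref{lem:poly} as terms with the parameters $\bar q$, replace $\bar q$ by $\bar b$, and apply $r$ to the result.

For an identity $\varepsilon$ in the signature of $\DD$, whose variables we take to be different from $\bar x$, let $\varepsilon^\sharp$ be the following lattice identity. Replace each variable $y$ by $r(y)$ and each operation symbol by its defining term, using $\bar x$ in place of $\bar b$.
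\end{definition}

The map $\varepsilon\mapsto\varepsilon^\sharp$ is computable, since it involves only finitely many fixed terms.

\begin{lemma}\label{lem:translation}
Let $\varepsilon$ be an identity in the signature of $\DD$.
\begin{enumerate}[(1)]
\item A lattice $K$ satisfies $\varepsilon^\sharp$ if and only if $K[\bar b]\models\varepsilon$ for all $\bar b\in K^4$.
\item $\Vo\models\varepsilon^\sharp$.
\item For $D\in\DD$, we have $L(D)\models\varepsilon^\sharp$ if and only if $D\models\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) holds since $r$ maps $K$ onto $K[\bar b]$. By Lemmas~\ref{lem:poly} and \ref{lem:jankov}, $L(D)[\bar q]\cong D$. The algebras $L(D)[\bar b]$ with $\bar b\neq\bar q$ and the algebras $K[\bar b]$ with $K\in\Vo$ are trivial. This gives (2) and (3).
\end{proof}

\begin{theorem}\label{thm:transfer}
The map $\KK\mapsto\KK^\sharp$ is an isomorphism from the lattice of subvarieties of $\DD$ onto the interval $[\Vo,\DD^\sharp]$ of $\Lambda$.
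\end{theorem}
\begin{proof}
The map is monotone. By Lemma~\ref{lem:translation}, $\KK\models\varepsilon$ if and only if $\KK^\sharp\models\varepsilon^\sharp$, so it also reflects inclusion. Let $\Vo\sub\UU\sub\DD^\sharp$, and put $\KK=\{D\in\DD:L(D)\in\UU\}$. This class contains the trivial algebras, and it is a variety by Lemma~\ref{lem:lattice}. Clearly $\KK^\sharp\sub\UU$. By Theorem~\ref{thm:si} applied to $\DD$, every subdirectly irreducible member of $\UU$ lies in $\KK^\sharp$. Hence $\UU=\KK^\sharp$.
\end{proof}

\section{Pretabular varieties and the covers of $\Vo$}

By Theorem~\ref{thm:transfer}, each minimal non-trivial subvariety of $\DD$ yields a cover of $\Vo$. Following \cite{Chen}, we obtain such subvarieties from uniformly recurrent sequences. In place of the generalized Thue--Morse sequences used there, we take the Sturmian sequences of Morse and Hedlund \cite{MH40}, which can be handled directly through rotations of the circle $\TT=\mathbb{R}/\mathbb{Z}$.

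\subsection{Rotation algebras}

\begin{definition}
Let $J$ be the set of irrational numbers between $1/3$ and $1/2$. For $\alpha\in J$, make the power set of $\TT$ a member of $\DD$ by putting
\[
a=[0,\alpha),\qquad\sigma(X)=X+\alpha,\qquad\tau(X)=X.
\]
Let $R_\alpha$ be its least subalgebra, and let $L_\alpha=L(R_\alpha)$.
\end{definition}

Thus $R_\alpha$ is the bounded lattice generated by the arcs $a_n=\sigma^n(a)=[n\alpha,(n+1)\alpha)$, $n\in\mathbb{Z}$. These are pairwise distinct. By Lemma~\ref{lem:sub}(1), $L_\alpha$ is an infinite lattice generated by the four elements $\bar q$.

\begin{remark}
Following a point of $\TT$ repeatedly around the cycle $0,1,2,3,0$ of $\Gamma$ produces an infinite zigzag of points and lines. At each return to $p_0$, the line $\ell$ records whether the current point lies in $a$. This marked zigzag corresponds to the umbrella frames of \cite{Chen}.
\end{remark}

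\begin{lemma}\label{lem:rotation}
Let $\alpha\in J$.
\begin{enumerate}[(1)]
\item $R_\alpha$ is closed under complements, separates the points of $\TT$, and contains an infinite antichain.
\item $R_\alpha$ embeds into every non-trivial member of $\V(R_\alpha)$. Hence $\V(R_\alpha)$ is a minimal non-trivial variety.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we have $\alpha<1-\alpha<2\alpha<1$, so the complement of $a_n$ is $a_{n-1}\cup a_{n+1}$. Thus $R_\alpha$ is an infinite Boolean lattice, and such a lattice has an infinite antichain. Let $y\neq z$ in $\TT$. The set of all $t$ with $y\in(t,t+\alpha)$ and $z\notin[t,t+\alpha]$ is open and non-empty. It contains some $n\alpha$, and then $a_n$ separates $y$ from $z$.

For (2), we first show that $R_\alpha$ is simple. By (1), a congruence other than equality identifies some non-empty $X$ with $\varnothing$. Being a finite union of half-open arcs, $X$ has non-empty interior. Every orbit of the rotation is dense and $\TT$ is compact, so finitely many sets $\sigma^n(X)$ cover $\TT$. Hence the congruence identifies $\TT$ with $\varnothing$.

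Now let $D\in\V(R_\alpha)$ be non-trivial. Every element of $R_\alpha$ is the value of a variable-free term, and $D$ satisfies the identities of $R_\alpha$. Evaluating these terms in $D$ therefore defines a homomorphism $R_\alpha\to D$. It separates $0$ from $1$, so it is injective.
\end{proof}

The following terms read off $\alpha$ from finite pieces of the sequence. For $1\leq m\leq n$, put
\[
t_{m,n}=\bigvee_{I\sub\{0,\dots,n-1\},\ |I|=m}\ \bigwedge_{i\in I}\sigma^i(a).
\]

\begin{lemma}\label{lem:slope}
$R_\alpha\models t_{m,n}\approx1$ if and only if $\alpha\geq m/n$. Hence the varieties $\V(R_\alpha)$, $\alpha\in J$, are pairwise distinct.
\end{lemma}
\begin{proof}
The identity says that every point of $\TT$ lies in at least $m$ of the arcs $a_0,\dots,a_{n-1}$. These arcs are obtained by wrapping the real interval $[0,n\alpha)$ around the circle. So the least number of them containing a point is $\lfloor n\alpha\rfloor$.
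\end{proof}

Conversely, a single identity depends only on pieces of the sequence of bounded length.

\begin{lemma}\label{lem:local}
If a lattice identity holds in $L_\alpha$, then it holds in $L_\beta$ for all $\beta\in J$ sufficiently close to $\alpha$.
\end{lemma}
\begin{proof}
The identity holds in the quotient $\Pi$ of $L_\alpha$. There are finitely many ways of assigning first coordinates to its variables. For each of them, either both sides take the same plain value, or their second coordinates are given by terms of $\DD$, by Lemma~\ref{lem:lattice}(1). Here a variable ranging over $D_\ell$ is written as $y\vee a$. Thus the validity of the identity in $L(D)$ is equivalent to the validity in $D$ of finitely many identities which do not depend on $D$.

It therefore suffices to consider an identity $\varepsilon(y_1,\dots,y_r)$ of $R_\alpha$. In all the algebras $R_\beta$ we can delete $\tau^{\pm1}$ and move $\sigma^{\pm1}$ inside the lattice operations. So we may assume that, for some $k$, both sides of $\varepsilon$ are bounded lattice terms in the expressions $\sigma^i(a)$ and $\sigma^i(y_j)$ with $|i|\leq k$. For $z\in\TT$, let
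\[
W_\beta(z)=\{i:|i|\leq k,\ z\in[i\beta,(i+1)\beta)\}.
\]
The family $\{W_\beta(z):z\in\TT\}$ depends only on the cyclic order of the points $i\beta$ for $-k\leq i\leq k+1$. For $\beta=\alpha$ these points are distinct, so the order is the same for all $\beta$ sufficiently close to $\alpha$.

Take such a $\beta\in J$, and suppose that $\varepsilon$ fails at $X_1,\dots,X_r\in R_\beta$. Let $z$ belong to the value of exactly one side. Choose $z'$ with $W_\alpha(z')=W_\beta(z)$. The points $z'-i\alpha$ are pairwise distinct. By Lemma~\ref{lem:rotation}(1), there are $X'_1,\dots,X'_r\in R_\alpha$ such that
\[
z'-i\alpha\in X_j'\iff z-i\beta\in X_j\qquad(|i|\leq k,\ 1\leq j\leq r).
\]
Then $z'$ belongs to the value of exactly one side of $\varepsilon$ at $X_1',\dots,X_r'$. This contradicts $R_\alpha\models\varepsilon$.
\end{proof}

\subsection{Varieties of finite height}

For $\alpha\in J$, put $\mathcal{V}_\alpha=\V(R_\alpha)^\sharp$. By Theorem~\ref{thm:transfer} and Lemmas~\ref{lem:rotation}(2) and \ref{lem:slope}, the varieties $\mathcal{V}_\alpha$ are pairwise distinct covers of $\Vo$. Since $L_\alpha$ is infinite and finitely generated, $L_\alpha\notin\Vo$. Hence $\mathcal{V}_\alpha=\Vo\vee\V(L_\alpha)$, and $L_\beta\notin\mathcal{V}_\alpha$ for $\beta\neq\alpha$.

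\begin{lemma}\label{lem:outside}
If $K\in\mathcal{V}_\alpha\setminus\Vo$, then $L_\alpha$ embeds into a homomorphic image of $K$. In particular, $K$ contains an infinite antichain.
\end{lemma}
\begin{proof}
Some subdirectly irreducible quotient of $K$ lies outside $\Vo$. By Theorem~\ref{thm:si}, it is isomorphic to $L(D)$ for a non-trivial $D\in\V(R_\alpha)$. By Lemma~\ref{lem:rotation}, it contains a copy of $L_\alpha$, and hence an infinite antichain. Choosing a preimage of each member of this antichain gives an antichain in $K$.
\end{proof}

We can now prove the main results.

\begin{theorem}\label{thm:pretab}
The varieties $\V(L_\alpha)$, $\alpha\in J$, are pairwise distinct and pretabular, and all their proper subvarieties are contained in $\Vo$. In particular, there are $2^{\aleph_0}$ pretabular lattice varieties of finite height.
\end{theorem}
\begin{proof}
They are distinct because their joins with $\Vo$ are. They are not tabular because they are not locally finite. By Lemma~\ref{lem:outside}, a subvariety of $\V(L_\alpha)$ which is not contained in $\Vo$ contains $L_\alpha$. The rest follows from Fact~\ref{fact:jonsson}.
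\end{proof}

\begin{theorem}\label{thm:main}
The tabular variety $\Vo$ has exactly $2^{\aleph_0}$ covers in $\Lambda$. For each $\alpha\in J$, both the cover $\mathcal{V}_\alpha$ and the variety $\V(L_\alpha)$
\begin{enumerate}[(1)]
\item have finite height;
\item are not finitely based;
\item are not generated by any class of lattices without infinite antichains, and in particular not by a lattice of finite width.
\end{enumerate}
\end{theorem}
\begin{proof}
We have found $2^{\aleph_0}$ covers, and $|\Lambda|\leq2^{\aleph_0}$ since there are countably many identities.

For (1), by distributivity of $\Lambda$, a subvariety $\UU$ of $\mathcal{V}_\alpha$ is determined by $\UU\cap\Vo$ and $\UU\vee\Vo$. There are finitely many possibilities for the former and two for the latter.

For (2), a finite basis of either variety would hold in $L_\alpha$. By Lemma~\ref{lem:local}, it would hold in $L_\beta$ for some $\beta\neq\alpha$. This contradicts $L_\beta\notin\mathcal{V}_\alpha$.

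For (3), a generating class has a member outside $\Vo$, and Lemma~\ref{lem:outside} applies to it.
\end{proof}

For example, $\alpha=\sqrt2-1$ gives an explicit counterexample to (Q1) and (Q2). The large number of covers is inherited by all tabular varieties above $\Vo$.

\begin{corollary}
Every locally finite lattice variety containing $\Vo$ has $2^{\aleph_0}$ covers.
\end{corollary}
\begin{proof}
Let $\UU$ be such a variety. As $\mathcal{V}_\alpha$ is not locally finite, $\UU\cap\mathcal{V}_\alpha=\Vo$. By distributivity, $\UU\vee\mathcal{V}_\alpha$ covers $\UU$, and $(\UU\vee\mathcal{V}_\alpha)\cap\mathcal{V}_\beta=\Vo$ for $\beta\neq\alpha$. So these covers are distinct.
\end{proof}

\section{Undecidability of tabularity in $\Lambda$}

Suppose a tabular variety $\UU$ has finitely many covers, all tabular. Since $\UU$ is finitely based, every variety properly containing it contains one of these covers. So one can decide whether a finite set of identities defines $\UU$ by testing it in finitely many finite lattices. In this section we show that for $\Vo$ no decision procedure exists. We use the following consequence of the Novikov--Boone theorem.

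\begin{lemma}\label{lem:group}
There are a finitely presented group $G=\langle\sigma,\tau\mid Q\rangle$ and a computable sequence $(w_k)_{k\in\omega}$ of group words in $\sigma,\tau$ such that each $w_k$ is trivial or has infinite order in $G$, and $\{k:w_k=1\text{ in }G\}$ is undecidable.
\end{lemma}
\begin{proof}
There is a finitely presented group $H$ with undecidable word problem, and every finitely presented group embeds into a finitely presented group with two generators; see \cite[Chapter IV]{LS77} for both results. Embed the free product $H*\langle z\rangle$, where $\langle z\rangle$ is infinite cyclic, into such a group $G$. Let $(u_k)$ enumerate the words in the generators of $H$, and let $w_k$ be the image of $u_kzu_k^{-1}z^{-1}$. This commutator is trivial if $u_k=1$ in $H$. Otherwise it has infinite order, by the normal form theorem for free products.
\end{proof}

A group word in $\sigma,\tau$ is also a unary term of $\DD$. Let $\Delta_k$ consist of a fixed finite basis of $\DD$, the identities $u(y)\approx y$ for $u\in Q$, and
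\[
a\wedge w_k(a)\approx0,\qquad w_k^{-1}(a)\vee a\vee w_k(a)\approx1.
\]
Let $\KK_k$ be the variety defined by $\Delta_k$.

\begin{lemma}\label{lem:dichotomy}
If $w_k=1$ in $G$, then $\KK_k$ is trivial. Otherwise, $\KK_k^\sharp$ has $2^{\aleph_0}$ subvarieties and is not locally finite.
\end{lemma}
\begin{proof}
The group $G$ acts on every member of $\KK_k$. So if $w_k=1$, the last two identities give $0=a=1$.

Suppose $w=w_k$ has infinite order. Let $T$ be a set of representatives of the right cosets of $\langle w\rangle$ in $G$. For $\alpha\in J$ and $X\in R_\alpha$, put
\[
h_\alpha(X)=\{w^ng:n\in\mathbb{Z},\ n\alpha\in X,\ g\in T\}.
\]
This is a Boolean homomorphism into the power set of $G$, and $h_\alpha(X+\alpha)=w\,h_\alpha(X)$. It is injective, since every non-empty $X\in R_\alpha$ contains a point $n\alpha$.

Let $B_\alpha\in\DD$ be the power set of $G$, where $\sigma$ and $\tau$ act by left translation and $a=h_\alpha(a_0)$. Then $w^i(a)=h_\alpha(a_i)$ for all $i$. Since the complement of $a_0$ is $a_{-1}\cup a_1$, we have $B_\alpha\in\KK_k$. By Lemma~\ref{lem:slope}, the identity $t_{m,n}\approx1$ with $w$ in place of $\sigma$ holds in $B_\alpha$ if and only if $\alpha\geq m/n$. So $\KK_k$ has $2^{\aleph_0}$ subvarieties, and so does $\KK_k^\sharp$ by Theorem~\ref{thm:transfer}. Finally, the sublattice of $L(B_\alpha)$ generated by $\bar q$ contains the infinitely many elements $(p_0,w^i(a))$.
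\end{proof}

To pass to finite sets of lattice identities, we do not need a finite basis of $\DD^\sharp$. The next lemma suffices.

\begin{lemma}\label{lem:compact}
There is a finite set $\Sigma$ of identities of $\DD^\sharp$, containing the lattice axioms, such that $\Sigma\cup\{j_0\approx j_1\}$ defines $\Vo$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:si} and Lemma~\ref{lem:jankov}, the members of $\DD^\sharp$ satisfying $j_0\approx j_1$ are exactly those of $\Vo$. By Fact~\ref{fact:mckenzie}, $\Vo$ has a finite basis. By compactness, this basis follows from $j_0\approx j_1$ and finitely many identities of $\DD^\sharp$.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Given a finite set of lattice identities, it is undecidable whether the variety of lattices defined by it
\begin{center}
(1) equals $\Vo$;\quad (2) is tabular;\quad (3) has finite height;\quad (4) is locally finite.
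\end{center}
\end{theorem}
\begin{proof}
Let $\UU_k$ be the variety defined by $\Sigma\cup\{\varepsilon^\sharp:\varepsilon\in\Delta_k\}$. As $\Sigma$ is fixed, this finite set is computable from $k$. By Lemma~\ref{lem:translation}, $\Vo\sub\KK_k^\sharp\sub\UU_k$.

Suppose $w_k=1$ in $G$, and let $K\in\UU_k$. By Lemma~\ref{lem:translation}(1), every $K[\bar b]$ belongs to $\KK_k$. It is therefore trivial, by Lemma~\ref{lem:dichotomy}. Thus $K\models j_0\approx j_1$, and $K\in\Vo$ by Lemma~\ref{lem:compact}. Hence $\UU_k=\Vo$, which has all four properties.

Suppose $w_k\neq1$ in $G$. By Lemma~\ref{lem:dichotomy}, $\UU_k$ has $2^{\aleph_0}$ subvarieties and is not locally finite, so it has none of the four properties. The theorem now follows from Lemma~\ref{lem:group}.
\end{proof}

\section{Conclusions}

We have carried the construction of pretabular tense logics from uniformly recurrent sequences over to lattices. Theorem~\ref{thm:transfer} places the whole subvariety lattice of $\DD$ directly above one tabular variety. By Theorem~\ref{thm:main}, there are continuum many lattice varieties of finite height, and (Q1)--(Q3) have negative answers. By Theorem~\ref{thm:undecidable}, neither tabularity nor finite height can be recognized from a finite basis.

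Our method does not address the finite height conjecture for modular varieties. If $D$ is non-trivial, then $(p_0,0)$, $(p_0,1)$ and a plain line not containing $p_0$ generate a copy of $N_5$ in $L(D)$. Since the inflations also contain $M_3$, the method does not tell us how many semidistributive varieties have finite height either.

We made no attempt to minimize the number $130$. It would be interesting to know the least height at which $\Lambda$ has uncountably many members, and the least size of a finite lattice for whose variety the coincidence problem is undecidable.

\begin{thebibliography}{99}
\bibitem{BS81} S. Burris and H. P. Sankappanavar, \emph{A Course in Universal Algebra}, Springer, 1981.
\bibitem{Cha02} A. V. Chagrov, \emph{The algorithmic problem of axiomatizing a tabular normal modal logic} (in Russian), Logical Investigations, 9 (2002).
\bibitem{Chen} Q. Chen, \emph{Pretabular tense logics over $\mathsf{S4}_t$}, arXiv preprint, December 2024.
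\bibitem{CT26} Q. Chen and T. Takahashi, \emph{Most properties are undecidable for transitive tense logics}, arXiv:2606.31863, 2026.
\bibitem{Day92} A. Day, \emph{Doubling constructions in lattice theory}, Canad. J. Math., 44 (1992), pp.~252--269.
\bibitem{Gal05} N. Galatos, \emph{Minimal varieties of residuated lattices}, Algebra Universalis, 52 (2005), pp.~215--239.
\bibitem{HP73} D. R. Hughes and F. C. Piper, \emph{Projective Planes}, Springer, 1973.
\bibitem{JR92} P. Jipsen and H. Rose, \emph{Varieties of Lattices}, Lecture Notes in Mathematics 1533, Springer, 1992.
\bibitem{JR16} P. Jipsen and H. Rose, \emph{Varieties of lattices}, in Lattice Theory: Special Topics and Applications, Vol.~2, G. Gr\"atzer and F. Wehrung, eds., Birkh\"auser, 2016.
\bibitem{Jon67} B. J\'onsson, \emph{Algebras whose congruence lattices are distributive}, Math. Scand., 21 (1967), pp.~110--121.
\bibitem{Jon68} B. J\'onsson, \emph{Equational classes of lattices}, Math. Scand., 22 (1968), pp.~187--196.
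\bibitem{JR79} B. J\'onsson and I. Rival, \emph{Lattice varieties covering the smallest non-modular variety}, Pacific J. Math., 82 (1979), pp.~463--478.
\bibitem{LS77} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.
\bibitem{McK70} R. McKenzie, \emph{Equational bases for lattice theories}, Math. Scand., 27 (1970), pp.~24--38.
\bibitem{McK72} R. McKenzie, \emph{Equational bases and nonmodular lattice varieties}, Trans. Amer. Math. Soc., 174 (1972), pp.~1--43.
\bibitem{MH40} M. Morse and G. A. Hedlund, \emph{Symbolic dynamics II. Sturmian trajectories}, Amer. J. Math., 62 (1940), pp.~1--42.
\bibitem{Nat96} J. B. Nation, \emph{A counterexample to the finite height conjecture}, Order, 13 (1996), pp.~1--9.
\end{thebibliography}

\end{document}
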